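# Fine Structure of Open String Mesons in a Holographic Dual of QCD

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute corrections to the masses of the mesons that arise from massive open string modes in the D4/D8 model. The known formula for $M^2$ consists of terms of order $\lambda$ and $\lambda^{1/2}$, where $\lambda$ is the 't Hooft coupling, and it does not distinguish the states within a level. We obtain the complete $O(\lambda^0)$ term, including the Ramond-Ramond flux, as an explicit operator at every level. We diagonalize it on the whole first excited level and on the two highest spins of every level. For example, $M^2_{a_2}-M^2_{b_1}=\frac76M_{\rm KK}^2$ and $M^2_{\rho_3}-M^2_{\pi_2}=\frac{11}{12}M_{\rm KK}^2$ at large $\lambda$. For the leading Regge trajectory we also obtain the $O(\lambda^{-1/2})$ term. With the standard parameters, the new terms reduce the excess of the predicted masses on this trajectory from 36–49% to 10–18%, although the expansion parameter is not small there.

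## §1. Introduction

Light mesons lie on nearly linear Regge trajectories, as the states of a relativistic string do. A string in flat space-time, however, has many states of exactly equal mass, whereas the observed mesons are only roughly degenerate. A string theory of hadrons should also predict the splittings.

The gauge/string duality makes this a definite problem. In the model of Sakai and Sugimoto [1], mesons are open strings on D8-branes placed in Witten's D4-brane background [2]. Imoto, Sakai and Sugimoto [3] classified the massive modes of these strings and derived
$$
M^2=\frac N{\alpha'}+\sqrt{\frac{2N}{\alpha'}}\Big(n+\frac12\Big)+O(\lambda^0),\qquad \alpha'=\frac{27}{4\lambda},\tag{1.1}
$$
in units $M_{\rm KK}=1$. Here $N\ge1$ is the excitation level and $n\geq 0$ labels the oscillation in the holographic direction. They assigned $a_2(1320)$, $b_1(1235)$, $\pi(1300)$ and $a_0(1450)$ to $N=1$, and $\rho_3(1690)$ and $\pi_2(1670)$ to $N=2$. They also noted that the Regge slope is too small by a factor of about two, and asked for the corrections. These involve the curvature, the dilaton and the square of the Ramond-Ramond (RR) flux. As far as we know, they have not been computed.

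Other studies of strings in this background treat classical spinning open strings [4], one-loop corrections to spinning closed strings [5,6], and interactions on a long string [7]. Corrections at fixed level have been studied in anti-de Sitter space, using effective Lagrangians [8], string field theory [9] and, for open strings, conformal correlators [10]. We borrow two ideas from earlier work. Giannakis, Liu and Porrati [11] obtained curvature couplings of massive states by factorizing the graviton vertex operator. Harmark [12] related a curvature term in the equation of the thermal winding mode to the string spectrum in plane waves.

In this paper we show that, for every level,
$$
M^2=\frac N{\alpha'}+\sqrt{\frac{2N}{\alpha'}}\Big(n+\frac12\Big)+\frac{7n(n+1)}{24}+\frac{47}{48}+\Gamma+O(\lambda^{-1/2}),\tag{1.2}
$$
where $\Gamma$ is the finite matrix (4.3), built from flat-space oscillators. On the leading trajectory, $J=N+1$, we go one order further:
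$$
\begin{aligned}
M^2={}&\frac N{\alpha'}+\sqrt{\frac{2N}{\alpha'}}\Big(n+\frac12\Big)+\frac{7n(n+1)}{24}+\frac{23}{48}-N\\
&-\sqrt{\frac{2\alpha'}{N}}\Big(n+\frac12\Big)\left[\frac{N(3N+17)}{24}+\frac{17n(n+1)+1}{1152}\right]+O(\lambda^{-1}).
\end{aligned}\tag{1.3}
$$
These are expansions at string tree level, for large $\lambda$ with $N$ and $n$ fixed. We do not need to quantize the string in the full background. The required couplings are linear in the curvature and in the square of the flux, so they can be assembled from backgrounds in which the string is solvable.

The model is reviewed in §2. We determine the couplings in §3 and derive the masses in §4. In §5 we compare them with the data, and §6 contains a summary. Appendix A treats the states with $J=N$, and Appendix B gives a semiclassical check.

## §2. Brief review of the model

We use the conventions of Ref. [3]. With $K=1+r^2$, the background is
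$$
\begin{gathered}
ds^2=K^{1/2}\eta_{\mu\nu}dx^\mu dx^\nu+K^{-5/6}dr^2+K^{-1/2}r^2d\theta^2+\tfrac94K^{1/6}d\Omega_4^2,\\
e^\phi\propto K^{1/4},\qquad e^\phi F_4=2f\,e^{6789},\qquad f^2=K^{-1/6},
\end{gathered}\tag{2.1}
$$
where $e^{6789}$ is the volume form of the $S^4$. It satisfies
$$
R_{MN}+2\nabla_M\nabla_N\phi=T_{MN},\qquad R+4\nabla^2\phi-4(\nabla\phi)^2=0,\tag{2.2}
$$
with $T_{MN}=f^2g_{MN}$ along the $S^4$ and $T_{MN}=-f^2g_{MN}$ in the other directions. Its string corrections begin at relative order $\alpha'^3$ and will not matter. The D8-branes lie at $y=0$, where $(z,y)=(r\sin\theta,r\cos\theta)$. They have no extrinsic curvature.

We use an orthonormal frame, with $i=1,2,3$ and $a=6,\dots,9$. The indices $I,J,L$ run over all nine spatial directions, and sums over them are shown explicitly. Define $E_I=R_{0I0I}$ and $\kappa_{IJ}=R_{IJIJ}$. At a small proper distance $\rho$ from $r=0$, the scale factors of $\mathbb R^{1,3}$, the circle and the $S^4$ are $1+\rho^2/4$, $\rho-\rho^3/9$ and $\frac32(1+\rho^2/12)$. Hence the nonzero components at $r=0$ are
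$$
E_z=E_y=\tfrac12,\quad \kappa_{iz}=\kappa_{iy}=-\tfrac12,\quad \kappa_{zy}=\tfrac23,\quad \kappa_{az}=\kappa_{ay}=-\tfrac16,\quad \kappa_{ab}=\tfrac49 .\tag{2.3}
$$

In flat space-time, the states of level $N$ have $m_0^2=N/\alpha'$. They form representations of $SO(9)$, the little group on the D9-brane obtained by T-duality along $y$. We denote its Hermitian generators by $S_{IJ}$, and let $\hat n_I$ count the tensor indices equal to $I$.

Following Ref. [3], mesons are the states invariant under the $SO(5)$ isometry of the $S^4$ and under $\tau$-parity, which reverses $y$ and $x^9$ in the D9-brane picture. In particular, they are singlets of the $SO(4)$ acting on $x^a$. Their parities are
$$
P=(-1)^{n+\hat n_1+\hat n_2+\hat n_3+\hat n_z},\qquad C=(-1)^{n+N+1+\hat n_z+\hat n_y}.\tag{2.4}
$$

## §3. Couplings of the massive string modes

### 3.1 Wave equation

In a slowly varying background the other levels can be integrated out. The tensor fields $\Phi$ of level $N$ then obey a local covariant equation with a derivative expansion, in which the flux counts as one derivative. We take this standard property of string perturbation theory, and T-duality, as given. Through two derivatives we write
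$$
(\Delta+m_0^2+U)\Phi=0,\qquad \Delta=-e^{\phi}\nabla^Ae^{-\phi}\nabla_A-\tfrac14R_{ABCD}\Sigma^{AB}\Sigma^{CD}.\tag{3.1}
$$
Here $A,B,\dots$ are world-volume indices, and $\Sigma^{AB}$ are real Lorentz generators with $(\Sigma^{IJ})^2=-S_{IJ}^2$. The fields are transverse and traceless at leading order, and only the physical components of (3.1) are used.

There are no further terms with one derivative. At first order in a linear dilaton, every state has the mass shell $p^2+ip\cdot\nabla\phi+m_0^2=0$, which $\Delta$ already reproduces. Terms odd in the flux are excluded by the argument of Ref. [3]: on the D9-brane, world-sheet parity reverses $F_5$ and acts with a common sign on a level.

Thus $U$ is a matrix on the level that is **linear** in $R_{MNPQ}$, $\nabla\nabla\phi$, $\nabla\phi\otimes\nabla\phi$ and $F\otimes F$. Its coefficients are dimensionless and depend on the velocity $u=p/m_0$. It includes the second-order mixing with other levels.

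A local field redefinition can change $U$ by the derivative along $u$ of a one-derivative quantity. Such terms vanish in the comparisons of this section, where either the particle is at rest in a static background, or the dilaton and flux are covariantly constant.

We call the data at a point *diagonal* if $u=e_0$, $\nabla\phi=0$, $\nabla_0\nabla_0\phi=0$, the flux has the form (2.1) with arbitrary $f$, and the curvature consists of $E_I$ and $\kappa_{IJ}$ only. Equations (2.2) then fix $\nabla\nabla\phi$ and leave two conditions,
$$
\sum_IE_I=f^2,\qquad \sum_{I<J}\kappa_{IJ}=-f^2 .\tag{3.2}
$$
The values (2.3) satisfy them with $f=1$.

To state the result, quantize the flat Green-Schwarz string [13] on the D9-brane with $x^+=x^0\pm x^L$. Let $\mathcal N^I_l$ be the occupation number of the boson $X^I$ in mode $l$, and $\mathcal N^F_l$ the total occupation number of the fermions in that mode. For $I\ne L$, define
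$$
\mathcal B_I=\sum_{l\ge1}\frac{\mathcal N_l^I}{l},\qquad \mathcal F=\sum_{l\ge1}\frac{\mathcal N_l^F}{l},\qquad
G_I^{(L)}=2N\mathcal B_I+\frac N4\mathcal F+\frac12S_{LI}^2 .\tag{3.3}
$$
These operators act on the states at rest, and an average over the two signs in $x^+$ is understood in $G^{(L)}_I$.

We claim that
$$
G_I^{(L)}=Q_I+P_L,\tag{3.4}
$$
where $Q_I$ and $P_L$ are diagonal components of two symmetric rank-two tensor operators, and that for diagonal data
$$
U=-\frac12\sum_{I<J}\kappa_{IJ}S_{IJ}^2+\sum_IE_IQ_I+f^2\Big(P_y+\sum_aP_a-P_z-\sum_iP_i\Big).\tag{3.5}
$$
Equation (3.4) determines $Q$ and $P$ up to opposite shifts by a common operator, which cancel in (3.5) by (3.2). The next two subsections derive these statements.

### 3.2 Spatial curvature

First let $E_I=f=0$. The allowed data are spanned by those with $\kappa_{wI}=-\kappa_{wJ}$ and all other components zero, where $w\ne y$. At linear order these are realized by
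$$
g_{ww}=1+2h,\qquad \phi=h/2,\qquad h=-\tfrac12\sum_{I\neq w}\kappa_{wI}(x^I)^2,
$$
where $h$ is harmonic.

We use the light-cone NSR formalism along a direction not involved in the perturbation, and set $p_w=0$. The oscillator part of $X^I$ is $\xi^I(\tau+\sigma)+\epsilon_I\xi^I(\tau-\sigma)$, where
$$
\xi^I(\tau)=i\sqrt{\alpha'/2}\,\sum_{l\ne0}\alpha^I_l\,e^{-il\tau}/l ,
$$
and $\epsilon_I=+1$ for a Neumann direction and $-1$ for a Dirichlet direction.

For $h=e^{ik\cdot x}$, the first-order shift of the mass-shell operator is
$$
\delta=-\frac{2}{\alpha'^2}\,e^{ik\cdot x}\,\big\langle\mathcal V_k(\tau+\sigma)\,\mathcal V_{\epsilon k}(\tau-\sigma)\big\rangle ,
$$
where the chiral half of the vertex operator is
$$
\mathcal V_k=\dot\xi^w+i\sum_Ik_I\big(\xi^I\dot\xi^w+\text{fermion bilinear}\big)+O(k^2).
$$
The bracket averages over $0<\sigma<\pi$, which gives the Hamiltonian, and over $\tau$, which projects on a fixed level. This is the same as averaging the two arguments independently over a period.

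The mean of $\dot\xi^w$ is zero. The mean of the term linear in $k$ is $\frac{i\alpha'}2\sum_Ik_IS_{Iw}$, with the bilinear supplying the fermionic part of the generator. For quadratic $h$ we therefore obtain
$$
\delta=\frac12\sum_I\epsilon_I\kappa_{wI}S_{wI}^2+\text{const}.\tag{3.6}
$$
Here the pole $1/\sin^2\sigma$ in the contraction of the two $\dot\xi^w$ is defined by its finite part, as results from analytic continuation in the momentum. This agrees with its mode sum, so operator ordering affects only the constant.

The constant is independent of the state and of the level. We fix it with a gauge boson polarized in a direction not involved in the perturbation. This state has $S_{wI}=0$, and its Maxwell equation is $\Delta\Phi=0$. Thus no constant remains once the kinetic operator is written as in (3.1).

The curvature term of $\Delta$ contributes $\kappa_{wI}S_{wI}^2$ for each Neumann direction $I$. Subtracting it from (3.6), we find
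$$
U=-\frac12\sum_{I<J}\kappa_{IJ}S_{IJ}^2\qquad(E_I=f=0)\tag{3.7}
$$
on both the D8-brane and the D9-brane.

### 3.3 Tidal force and RR flux

We begin with the D9-brane. For a set $X$ of four spatial directions, let $F_X\propto f(1+*)\,e^0\wedge e^X$ be the self-dual five-form normalized by $T_{00}=f^2$. Its stress tensor is traceless, so (3.2) is replaced by $\sum E_I=\sum_{I<J}\kappa_{IJ}=f^2$.

By (3.7) and linearity, the combination $U+\frac12\sum\kappa_{IJ}S^2_{IJ}$ depends only on $E_I$ and the flux. We may therefore write
$$
U=-\frac12\sum_{I<J}\kappa_{IJ}S_{IJ}^2+\sum_IE_IQ_I+f^2V_X .\tag{3.8}
$$
By covariance, $Q_I$ is the diagonal part of a tensor operator, which we may take to be traceless, and $V_X$ is quadratic in the four-form $e^X$.

Now split the nine directions into $\{L\}\cup X\cup Y$ and consider the plane wave
$$
ds^2=-2dx^+dx^--\sum_{I\ne L}E_I(x^I)^2(dx^+)^2+\sum_{I\ne L}(dx^I)^2,\qquad F_5\propto dx^+\wedge(e^X\pm e^Y),\tag{3.9}
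$$
with constant dilaton and $\sum E_I=2f^2$. We normalize $x^+$ so that $dx^+=e^0\pm e^L$ in the rest frame of the particle. Then $p^+=m_0$ and, with suitable orientations, $F_5=F_X\pm F_Y$.

In the light-cone gauge the string is free [14], with world-sheet masses
$$
\mu_I^2=(2\alpha'p^+)^2E_I=4\alpha'NE_I,\qquad \mu_F^2=\tfrac18\sum_I\mu_I^2 .
$$
The fermions satisfy $(\partial_\tau+\partial_\sigma)\Theta=\mu_F\Pi\tilde\Theta$ and $(\partial_\tau-\partial_\sigma)\tilde\Theta=-\mu_F\Pi\Theta$. Here $\Pi=\gamma^X$ squares to one, and $\Theta=\tilde\Theta$ at both ends.

The difference $\Theta-\tilde\Theta$ obeys a Klein-Gordon equation with Dirichlet conditions, which gives the frequencies $\sqrt{l^2+\mu_F^2}$ for $l\ge1$. The remaining solutions, $\Theta=\tilde\Theta\propto e^{\mu_F\Pi\sigma}$, have zero frequency. This is the mode structure found in Ref. [15]. The nonzero bosonic modes have frequencies $\sqrt{l^2+\mu_I^2}$.

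For each $l\ge1$ the zero-point energies cancel at order $\mu^2$. Adding a constant of this order would amount to the redefinition $\delta g_{MN}\propto\alpha'R_{MN}$. Cancellation mode by mode is the prescription under which the closed string zero modes reproduce the supergravity spectrum [14], so it is the one appropriate to (2.1).

On the other hand, the operator $\Delta$ in the background (3.9) is
$$
\Delta=-2p^+p^-+\sum_{I\neq L}\big[-\partial_I^2+E_I(p^+x^I+i\Sigma_I)^2\big],
$$
where $\Sigma_I$ are the commuting generators of null rotations. The transformation $\exp(i\sum_I\Sigma_I\partial_I/p^+)$, which solves the transversality condition, removes them. Hence $\Delta$ accounts exactly for the bosonic zero modes, and $U$ is the shift of the nonzero frequencies divided by $\alpha'$:
$$
U=\sum_{I\ne L}E_I\Big(2N\mathcal B_I+\frac N4\mathcal F\Big).\tag{3.10}
$$

We average (3.10) over the two signs in (3.9). The averaged curvature is diagonal with $\kappa_{LI}=E_I$, and the averaged $F_5\otimes F_5$ is $F_X\otimes F_X+F_Y\otimes F_Y$. Comparing with (3.8) and using $f^2=\frac12\sum E_I$, we get
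$$
G_I^{(L)}-Q_I=\tfrac12(V_X+V_Y).\tag{3.11}
$$
The left side does not depend on the split into $X$ and $Y$, and the right side does not depend on $I$. Both therefore depend on the unit vector $e_L$ alone, and we call them $P_L$.

If $e_L$ is rotated together with one of the vectors in $X$, then $V_Y$ is unchanged and $V_X$ varies quadratically. So $P_L$ is a quadratic form on every two-plane, and hence a quadratic form. This proves (3.4).

The equations $V_X+V_Y=2P_L$ are solved by
$$
V_X=\sum_{I\notin X}P_I-\sum_{I\in X}P_I .\tag{3.12}
$$
To see that the solution is unique, label the directions modulo 9 and set $X_j=\{4j+1,\dots,4j+4\}$. Consecutive sets are disjoint and $X_9=X_0$. A solution of the homogeneous equations changes sign nine times around this cycle, so it vanishes.

It remains to pass to the D8-brane. For $f=0$ we use (3.9) with $L\ne y$. Dirichlet and Neumann bosons have the same nonzero frequencies, so $Q_I$ is unchanged.

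For $f\ne0$, linearity leaves one more case to be determined. We choose a static background independent of $y$, for which $E_y=0$ and $\sum_I\kappa_{Iy}=-f^2$. T-duality preserves the world-volume measure $e^{-\phi}\sqrt{-g}$, sends $\kappa_{Iy}$ to $\tilde\kappa_{Iy}=-\kappa_{Iy}$, and maps the flux to $F_X$ with $X=\{1,2,3,z\}$.

On the D9-brane, $\Delta$ contains the additional term $\sum_I\tilde\kappa_{Iy}S_{Iy}^2$. On the D8-brane this term belongs to $U$, where the coefficient of $S^2_{Iy}$ becomes $\tilde\kappa_{Iy}-\frac12\tilde\kappa_{Iy}=-\frac12\kappa_{Iy}$. Thus (3.8) holds on the D8-brane with the same $V_X$, which proves (3.5).

### 3.4 Matrix elements

On symmetric traceless tensors, and on three-forms, a symmetric rank-two tensor operator is a combination of the identity and the index-counting operator. Therefore, within each of these representations,
$$
G_I^{(L)}=g+q\,\hat n_I+p\,\hat n_L .\tag{3.13}
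$$

Consider the symmetric tensor of rank $N+1$. Its state with $S_{12}=N+1$ has $\mathcal B_1+\mathcal B_2=N$, $\mathcal F=0$ and $S_{L1}^2+S_{L2}^2=N+1$. This fixes $g$ and $q$.

The state obtained by rotating one index into the direction $L$ has $\langle\mathcal F\rangle=2/(N+1)$, as shown in Appendix A. It also has $\mathcal B_I=0$ and $S_{LI}^2=1$ for $I\ne1,2$. This fixes $p$, and we find
$$
g=0,\qquad q=\frac12+\frac{2N^2}{N+1},\qquad p=\frac{2N+1}{2(N+1)} .\tag{3.14}
$$

The first level consists of the symmetric tensor $h_{IJ}$ and a three-form $A_{IJK}$. At this level $\mathcal F=1-\sum_I\mathcal B_I$. For $L\neq1,2,3$, the component $A_{123}$ is the NSR state $\psi^1_{-1/2}\psi^2_{-1/2}\psi^3_{-1/2}|0\rangle$, which has $\mathcal F=1$. The component $A_{12L}$ is $\alpha^{[1}_{-1}\psi^{2]}_{-1/2}|0\rangle$, which has $\langle\mathcal B_1\rangle=\langle\mathcal B_2\rangle=\frac12$. Hence
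$$
(g,q,p)=(0,\tfrac32,\tfrac34)\ \text{ for } h_{IJ},\qquad (g,q,p)=(\tfrac14,\tfrac12,\tfrac14)\ \text{ for } A_{IJK}.\tag{3.15}
$$
The two do not mix, because $\mathbf{44}\otimes\mathbf{84}$ contains neither $\mathbf 1$ nor $\mathbf{44}$.

These values are overdetermined, which gives a test of (3.4). Take the $SO(8)$ singlet $h\propto\mathrm{diag}(8,-1,\dots,-1)$, with the entry 8 in the direction $L$. It has $\langle\mathcal B_I\rangle=\frac18$, $\mathcal F=0$ and $\langle S_{LI}^2\rangle=\frac94$, so (3.3) gives $\frac{11}8$. Equation (3.13) gives $\frac32\cdot\frac1{36}+\frac34\cdot\frac{16}9=\frac{11}8$, in agreement.

As a second test, set $N=0$ in (3.14). Then (3.5) gives $U=\nabla_I\nabla_I\phi$ for a polarization $I$ along the brane, and $U=-R_{yy}-\nabla_y\nabla_y\phi$ for the transverse scalar. These are the couplings that follow from the Dirac-Born-Infeld action.

## §4. Mass spectrum

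### 4.1 Mass formula for all levels

For a meson at rest, the frame components of $\Phi$ are $e^{-iMt}$ times functions of $z$. Let $A=\frac14\ln K$, and let a prime denote the proper derivative $K^{5/12}\partial_z$. The part of $\Delta$ that does not act on indices is
$$
-K^{-1/2}M^2-\Box,\qquad \Box=K^{-2/3}\partial_zK^{3/2}\partial_z .
$$
We multiply (3.1) by $K^{1/2}$ and set $d\zeta=K^{-2/3}dz$ and $\Phi=K^{-5/12}\psi$. Since $z=\zeta+\frac29\zeta^3+\frac1{27}\zeta^5+\cdots$, we have
$$
\begin{aligned}
-K^{1/2}\Box&\to-\partial_\zeta^2+\frac56+\frac5{12}\zeta^2+\cdots,\\
K^{1/2}&=1+\frac{\zeta^2}2+\frac{7\zeta^4}{72}+\frac{17\zeta^6}{1296}+\cdots .
\end{aligned}\tag{4.1}
$$
As in Ref. [3], the wave functions have width $\zeta\sim\lambda^{-1/4}$. The velocity $u_z\simeq-i\partial_\zeta/m_0$ is of the same order. To order $\lambda^0$ we may therefore evaluate $U$ on the data (2.3).

The spin connections that mix $z$ with $x^i$ or $x^a$ are $O(\zeta)$ and enter only through their squares. The one in the time direction has to be kept, because it multiplies $M$. We have $\nabla_0=-iMK^{-1/4}-A'\Sigma$, where the boost generator $\Sigma$ exchanges the $0$ and $z$ components of a covector. The curvature term of $\Delta$ contains $-E_z\Sigma^2$. Together they complete a square:
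$$
M^2\psi=\Big[m_0^2-\partial_\zeta^2+\frac12(m_0\zeta+i\Sigma)^2+\frac7{72}m_0^2\zeta^4+\frac56+\Gamma\Big]\psi ,\tag{4.2}
$$
where $\Gamma$ is the sum of $U$ and the terms $\kappa_{IJ}S_{IJ}^2$ with $I<J$ along the brane.

Using (2.3), (3.5) and $S_{ab}=0$, we obtain
$$
\boxed{\begin{aligned}
\Gamma={}&\frac14\sum_i(S_{iy}^2-S_{iz}^2)+\frac1{12}\sum_a(S_{ay}^2-S_{az}^2)-\frac13S_{zy}^2\\
&+\frac12(Q_z+Q_y)+P_y-P_z+\sum_aP_a-\sum_iP_i .
\end{aligned}}\tag{4.3}
$$
By (3.4), the second line is explicit at every level. It equals
$$
\tfrac12\big(G_z^{(9)}+G_y^{(9)}\big)+\sum_{L=y,6,7,8}G_9^{(L)}-\sum_{L=1,2,3,z}G_9^{(L)} .
$$

To the required order, the transversality condition is solved by $\psi=\exp(i\Sigma\partial_\zeta/m_0)\chi$, where $\chi$ has only spatial indices. This transformation shifts $\zeta$ by $-i\Sigma/m_0$ and removes $\Sigma$ from (4.2). What remains is a harmonic oscillator perturbed by a quartic term, with
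$$
m_0^2\langle\zeta^4\rangle=\tfrac32(2n^2+2n+1).
$$
This gives (1.2). The neglected terms of order $\lambda^{-1/4}$ are odd in $(\zeta,\partial_\zeta)$ and have no matrix elements at fixed $n$. The error is therefore $O(\lambda^{-1/2})$.

### 4.2 First excited states

For the states that do not mix, (3.15) and (4.3) give the following values. The parities are those for $n=0$.

| State | $J^{PC}$ | First line of (4.3) | Second line | $\Gamma$ |
|---|---|---|---|---|
| $h_{12}$ | $2^{++}$ | $0$ | $-3/2$ | $-3/2$ |
| $h_{1z}$ | $1^{+-}$ | $-23/12$ | $-3/4$ | $-8/3$ |
| $A_{12z}$ | $1^{--}$ | $-5/12$ | $-1/4$ | $-2/3$ |
| $A_{123}$ | $0^{-+}$ | $0$ | $-1/2$ | $-1/2$ |

For example, $h_{1z}$ has $\sum_iS_{iy}^2=1$, $\sum_iS_{iz}^2=6$, $\sum_aS_{ay}^2=0$, $\sum_aS_{az}^2=4$ and $S_{zy}^2=1$.

The three $0^{++}$ states are diagonal tensors with entries $(h_i,h_z,h_y,h_a)$, where $3h_i+h_z+h_y+4h_a=0$. For unit norm, $\langle S_{IJ}^2\rangle=2(h_I-h_J)^2$ and $\langle\hat n_I\rangle=2h_I^2$. Thus
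$$
\begin{aligned}
\langle\Gamma\rangle={}&\tfrac32\big[(h_i-h_y)^2-(h_i-h_z)^2\big]+\tfrac23\big[(h_a-h_y)^2-(h_a-h_z)^2\big]\\
&-\tfrac23(h_z-h_y)^2+3h_y^2+6h_a^2-\tfrac92h_i^2 .
\end{aligned}
$$
In the orthonormal basis $(0,-1,1,0)/\sqrt2$, $(0,2,2,-1)/\sqrt{12}$, $(-2,1,1,1)/\sqrt{18}$, this is
$$
\Gamma=\begin{pmatrix}1/6&8/\sqrt6&2\\ 8/\sqrt6&3/2&0\\ 2&0&-1/2\end{pmatrix}.\tag{4.4}
$$
Its eigenvalues are the roots of $24x^3-28x^2-366x+19$, approximately $-3.39$, $0.05$ and $4.51$. The degeneracy among the seven mesons of the first level is completely lifted.

### 4.3 Leading Regge trajectory

The state with $S_{12}=s\equiv N+1$ is unique in its level. Equations (3.14) and (4.3) give $\Gamma=-N-\frac12$. We now show that the same couplings also determine the next order.

Terms with three derivatives carry a factor $1/m_0$. Since they are even in the flux, they are built from tensors of odd rank. Such tensors vanish at $r=0$, because the reflection of all ten directions about a point there preserves the background. These terms are thus proportional to $\zeta/m_0$, and their expectation values are $O(\lambda^{-1})$. Terms with four derivatives are also $O(\lambda^{-1})$. It suffices to know $U$ to second order in $\zeta$ and $u_z$.

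The state has $\langle S_{1I}^2\rangle=\langle S_{2I}^2\rangle=s/2$ for $I\ne1,2$. For diagonal data symmetric in the directions 1 and 2, we use
$$
\sum_{I\neq 1}\kappa_{1I}=E_1+T_{11}-2\nabla_1\nabla_1\phi,\qquad T_{11}=-f^2,
$$
to write (3.5) as
$$
U=2N^2E_1-\tfrac12N(N+1)\kappa_{12}+\tfrac12NT_{11}+(N+1)\nabla_1\nabla_1\phi .\tag{4.5}
$$

For $\zeta\ne0$ and $u_z\ne0$, the data in the rest frame depart from the diagonal form in three ways.

1. There are components with one index along $u$ and one along the boosted $z$ axis. They are odd under the rotation by $\pi$ in the plane of that axis and $x^3$. This rotation fixes the state, so they do not contribute.
2. A term proportional to $(\nabla\phi)^2$ could be added to (4.5). To fix it, take a background $\mathbb R^{1,3}\times\mathcal M_6$ without flux, where (4.5) vanishes. The vertex operator is then the flat one times an internal primary, whose weight is independent of $N$. Comparison with the gauge field gives $U=0$, so this term is absent.
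3. A term proportional to $\nabla_u\nabla_u\phi$ could be added. In our background, both $-\nabla_u\nabla_u\phi$ and $E_1$ equal $\zeta^2/4-u_z^2/2$ to this order. Their expectation values vanish by the virial theorem, so both may be dropped.

The other quantities in (4.5) are $\kappa_{12}=-A'^2$, $\nabla_1\nabla_1\phi=A'^2$ and $T_{11}=-K^{-1/6}$. The part of $\Delta$ that acts on indices gives
$$
sA'^2+s(s+2)\kappa_{12}+s(\kappa_{1z}+4\kappa_{1a}),\qquad \kappa_{1z}=-A''-A'^2,\quad \kappa_{1a}=-\tfrac13A'^2,
$$
where the first term comes from the spin connection. Adding these contributions, we obtain
$$
M^2\Phi=K^{1/2}\Big[-\Box+m_0^2-(N+1)(\Box A)-\tfrac12(N+1)(N-2)A'^2-\tfrac12NK^{-1/6}\Big]\Phi,\tag{4.6}
$$
with
$$
\Box A=A''+\tfrac{13}3A'^2=\tfrac12(1+2z^2)K^{-7/6},\qquad A'^2=\tfrac14z^2K^{-7/6}.
$$
For $N=0$, (4.6) is exactly the vector meson equation of Ref. [1] for the function $K^{1/4}\Phi$.

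By (4.1), equation (4.6) becomes
$$
M^2\psi=\Big[m_0^2-\partial_\zeta^2+\omega^2(\zeta^2+c_4\zeta^4+c_6\zeta^6)+\frac13-N-\frac{N(3N+17)}{24}\zeta^2\Big]\psi,\tag{4.7}
$$
where $\omega^2=m_0^2/2$, $c_4=7/36$ and $c_6=17/648$. With $\nu=n+\frac12$, the standard expansion of the anharmonic oscillator eigenvalue is
$$
2\omega\nu+c_4\Big(\frac32\nu^2+\frac38\Big)+\frac1\omega\Big[c_6\Big(\frac52\nu^3+\frac{25}8\nu\Big)-c_4^2\Big(\frac{17}8\nu^3+\frac{67}{32}\nu\Big)\Big].
$$
The last term of (4.7) is evaluated using $\langle\zeta^2\rangle=\nu/\omega$. The sum is (1.3).

## §5. Comparison with the experimental data

We keep the values $M_{\rm KK}=949$ MeV and $\lambda=16.6$, which are fixed by $m_\rho$ and $f_\pi$ [1]. No parameter is adjusted. We consider isovector mesons with $n=0$, and take as their observed masses the nominal values in their names [16].

**Table I.** Masses on the leading trajectory in MeV. The last two mesons are not established.

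| Meson | $N$ | Eq. (1.1) | Through $\lambda^0$ | Eq. (1.3) |
|---|---|---|---|---|
| $a_2(1320)$ | 1 | 1793 | 1657 | 1551 |
| $\rho_3(1690)$ | 2 | 2417 | 2115 | 1980 |
| $a_4(1970)$ | 3 | 2894 | 2471 | 2311 |
| $\rho_5(2350)$ | 4 | 3295 | 2772 | 2589 |
| $a_6(2450)$ | 5 | 3648 | 3039 | 2833 |

Both corrections lower every mass in Table I. The term $-N$ replaces $1/\alpha'$ by $1/\alpha'-M_{\rm KK}^2$, so it raises the Regge slope. The mean slope between $J=2$ and $J=6$ increases from $0.40$ to $0.71\ {\rm GeV}^{-2}$. The empirical slope quoted in Ref. [3] is $0.88\ {\rm GeV}^{-2}$.

This improvement should be read with caution. The expansion assumes that the string is short compared with $M_{\rm KK}^{-1}$, whereas its squared half-length is $4\alpha'N\simeq1.6N$ in these units. The two corrections are comparable in size, and Table I does not demonstrate convergence.

Table II shows the splittings, including those for $N=2$ derived in Appendix A. To the order computed, they do not depend on $\lambda$ or $n$.

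**Table II.** $(M^2-M^2_{J=N+1})/M_{\rm KK}^2$.

| $N$ | $J^{PC}$ | Prediction | Candidate | Observed |
|---|---|---|---|---|
| 1 | $0^{++}$ | $-1.89$ | see text | |
| 1 | $1^{+-}$ | $-7/6$ | $b_1(1235)$ | $-0.24$ |
| 1 | $1^{--}$ | $5/6$ | $\rho(1450)$ | $0.40$ |
| 1 | $0^{-+}$ | $1$ | $\pi(1300)$ | $-0.06$ |
| 1 | $0^{++}$ | $1.55$ | $a_0(1450)$ | $0.40$ |
| 1 | $0^{++}$ | $6.01$ | | |
| 2 | $2^{-+}$ | $-11/12$ | $\pi_2(1670)$ | $-0.07$ |
| 2 | $2^{++}$ | $19/12$ | $a_2(1700)$ | $0.04$ |
| 2 | $2^{-+}$ | $11/6$ | $\pi_2(1880)$ | $0.75$ |
| 2 | $2^{--}$ | $9/4$ | | |

The candidates are those proposed in Ref. [3]. We have matched $a_0(1450)$ to the nearest scalar, and the two $\pi_2$ mesons in order of mass. The signs agree except for the broad $\pi(1300)$, but the predicted splittings are too large by a factor of two or more.

In Ref. [3] the three scalars were degenerate, and only one had a candidate. We find that they are widely separated, and that one is the lightest state of the level. It lies on the same side of $b_1(1235)$ as $a_0(980)$, whose entry would be $-0.87$. We do not propose this identification, since $a_0(980)$ is usually regarded as a four-quark state.

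## §6. Summary and discussion

We have determined the two-derivative couplings that enter the masses of open string mesons in the D4/D8 model. They give the complete $O(\lambda^0)$ mass matrix at every level, and one further order on the leading Regge trajectory. The flux contribution follows from plane waves alone because, after T-duality, the square of our five-form is a linear combination of squares of null five-forms.

The corrections move the Regge slope toward the observed value and split the first level completely. Quantitative agreement for the splittings is not reached at $\lambda=16.6$. The next order on the leading trajectory requires couplings with three and four derivatives, which we have not determined. Our calculation also leaves open the question, raised in Ref. [3], of whether some of the invariant states are artifacts of the model.

## Appendix A. Higher excited states

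We evaluate (4.3) on the bosonic states with $S_{12}=N$. Choose a light-cone direction $L\ne1,2$. Let $\alpha_{-l}$ be the bosonic oscillators with $S_{12}=1$, and $\Theta_{-1}$ the four fermionic oscillators of mode one with $S_{12}=\frac12$. Let $|+\rangle_0$, $|{\rm f}\rangle_0$ and $|v\rangle_0$ be the ground states with $S_{12}=1$, $\frac12$ and $0$.

The top state is $\alpha_{-1}^N|+\rangle_0$. Under the $SO(6)$ of the remaining transverse directions, the states with $S_{12}=N$ are, up to normalization,
$$
\begin{aligned}
\mathbf 1:&\quad |a\rangle=\alpha_{-2}\alpha_{-1}^{N-2}|+\rangle_0,\qquad |b\rangle=\alpha_{-1}^{N-1}(\Theta_{-1}|{\rm f}\rangle_0)_{\mathbf 1},\\
\mathbf 6:&\quad |c\rangle=\alpha^v_{-1}\alpha_{-1}^{N-1}|+\rangle_0,\qquad |d\rangle=\alpha_{-1}^N|v\rangle_0,\qquad |e\rangle=\alpha_{-1}^{N-2}(\Theta_{-1}\Theta_{-1})^v|+\rangle_0,\\
\mathbf{15}:&\quad |g\rangle=\alpha_{-1}^{N-1}(\Theta_{-1}|{\rm f}\rangle_0)_{\mathbf{15}} .
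\end{aligned}
$$
Below, all of them are taken to have unit norm.

By flat-space supersymmetry, the level has the form $\mathcal C_N\otimes(\mathbf{44}+\mathbf{84}+\mathbf{128})$, where the supercharges act on the second factor. The top state shows that $\mathcal C_N$ contains the symmetric traceless tensor of rank $N-1$.

For $v,w\ne1,2$, we define $|v\rangle_{\rm I}$ by turning one index of this tensor into $v$, and $|v\rangle_{\rm II}$ by doing the same in the $\mathbf{44}$. We define $|vw\rangle$ by replacing the $\mathbf{44}$ with the $\mathbf{84}$. These $7+7+21$ states exhaust the list above. For $N=1$, the states $|a\rangle$, $|e\rangle$ and $|v\rangle_{\rm I}$ are absent. A rotation of the top state gives
$$
\sqrt{N-1}\,|v\rangle_{\rm I}+\sqrt2\,|v\rangle_{\rm II}.\tag{A.1}
$$

The operator $H_L=\sum_I\mathcal B_I+\mathcal F$ commutes with the supercharges, so it acts only on $\mathcal C_N$. It equals $N$ on the top state, and hence on $|v\rangle_{\rm II}$. Since it equals $N-\frac32$ on $|a\rangle$ and $N$ on $|b\rangle$, we have $|L\rangle_{\rm I}=|a\rangle$ and $|L\rangle_{\rm II}=|b\rangle$. For $v=L$, the state (A.1) thus has $\langle\mathcal F\rangle=2/(N+1)$, as used in §3.4.

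For $v\ne L$, the state (A.1) is $\sqrt N|c\rangle+|d\rangle$. The supercharges that raise $S_{12}$ annihilate $|v\rangle_{\rm I}$. They include fermion zero modes, so $|v\rangle_{\rm I}$ has no component along $|d\rangle$. These two facts give
$$
|v\rangle_{\rm I}=\frac{\sqrt{N-1}\,|c\rangle+|e\rangle}{\sqrt N},\qquad
|v\rangle_{\rm II}=\frac{|c\rangle+\sqrt N\,|d\rangle-\sqrt{N-1}\,|e\rangle}{\sqrt{2N}} .\tag{A.2}
$$
On these states $\mathcal B_v=|c\rangle\langle c|$, $\mathcal F=2|e\rangle\langle e|$ and $\mathcal B_1+\mathcal B_2=N-\mathcal B_v-\mathcal F$. The combination orthogonal to (A.2) is $|vL\rangle$, which has $\langle\mathcal F\rangle=(N-1)/N$. For $v,w\ne L$, we have $|vw\rangle=|g\rangle$.

Let $j\neq1,2$ be a direction not carried by the state, and write $\delta O=O_1+O_2-2O_j$. To find $\delta P$, we sum (3.4) over $I\ne L$. With $W_L=\sum_IS_{LI}^2$, this gives
$$
8P_L=2NH_L+\tfrac12W_L+Q_L-\sum_IQ_I,\qquad 8\,\delta P=2N\,\delta H+\tfrac12\delta W+\delta Q,\tag{A.3}
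$$
where $H_L$ is averaged as in (3.3). In particular, $H_L$ is a quadratic form in $e_L$. On the rank $N-1$ tensor in $\mathcal C_N$ it is therefore $N-\frac32\hat n_L$.

Set $t=\sqrt{(N-1)/2}$, and define in the basis $(|v\rangle_{\rm I},|v\rangle_{\rm II})$
$$
Z=\begin{pmatrix}t^2&t\\ t&1\end{pmatrix}.
$$
Under rotations of the directions $1,2,v$, the state (A.1) has spin $N+1$ and the orthogonal states have spin $N$. Hence $S_{1v}^2+S_{2v}^2$ equals $N+4Z$ on this pair and $N$ on the other states. Equations (3.3), (3.4) and (A.3) now give
$$
\begin{array}{c|c|c}
&|v\rangle_{\rm I},\ |v\rangle_{\rm II}&|vw\rangle\\ \hline
Q_j+P_j&\frac12\begin{pmatrix}1&-t\\-t&t^2\end{pmatrix}&\frac N4\\
Q_v-Q_j&\begin{pmatrix}2N-\frac32&2t\\2t&\frac32\end{pmatrix}&\frac12\\
P_v-P_j&\begin{pmatrix}0&t/2\\t/2&\frac34\end{pmatrix}&\frac14\\
\delta Q&2N^2+\frac N2-\begin{pmatrix}2N+2&-2t\\-2t&2N-1\end{pmatrix}&2N^2-\frac32N\\
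\delta H&-\frac32\,{\rm diag}(N-2,\ N-1)&-\frac32(N-1)\\
\delta W&2N^2+5N-2+4Z&2N^2+5N-4\\
\delta P&\begin{pmatrix}N-\frac12&t/2\\t/2&\frac N2+\frac14\end{pmatrix}&\frac N2-\frac14
\end{array}
$$

The mesons are $|3\rangle_{\rm I,II}$, $|z\rangle_{\rm I,II}$ and $|3z\rangle$. On them, the first line of (4.3) equals $0$, $-Z-\frac{11}{12}$ and $-\frac5{12}$, respectively. The second line is
$$
(Q_j+P_j)+\tfrac12(Q_z-Q_j)-(P_z-P_j)-(P_3-P_j)-\delta P .
$$
We obtain
$$
\Gamma_3=\begin{pmatrix}1-N&-\frac32t\\-\frac32t&-\frac{N+5}4\end{pmatrix},\qquad
\Gamma_z=\Gamma_3+\begin{pmatrix}N/2&0\\0&0\end{pmatrix}-\frac76,\qquad
\Gamma_{3z}=-\frac N4-\frac5{12}.\tag{A.4}
$$

The vector $(t,1)$ is an eigenvector of $\Gamma_3$ with eigenvalue $-N-\frac12$. Rotational invariance requires this, because that state belongs to the multiplet with $J=N+1$. It was not imposed, and it checks the calculation at every $N$.

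The other eigenvalues give all the mesons with $J=N$:

| $(P,C)$ for $n=0$ | $\Gamma$ | Range |
|---|---|---|
| $\big((-1)^{N+1},(-1)^N\big)$ | $-\frac{31}{24}-\frac{3N}8-\frac18\sqrt{N^2+54N+9}$ | $N\ge1$ |
| $\big((-1)^{N+1},(-1)^N\big)$ | $-\frac{31}{24}-\frac{3N}8+\frac18\sqrt{N^2+54N+9}$ | $N\ge2$ |
| $\big((-1)^N,(-1)^N\big)$ | $-\frac N4-\frac5{12}$ | $N\ge1$ |
| $\big((-1)^{N+1},(-1)^{N+1}\big)$ | $-\frac{N-1}4$ | $N\ge2$ |

The first row is the trajectory of $b_1$ and $\pi_2$. At $N=1$ the values agree with §4.2.

## Appendix B. Semiclassical check

The terms that dominate for $1\ll N\ll\lambda$ can be checked directly in the background (2.1), without plane waves. This check is not used in the derivation.

Consider the rotating string $x^0=\ell\tau$, $x^1+ix^2=\ell\,e^{i\tau}\cos\sigma$ at $r=0$, with $\ell^2=4\alpha'N$. A shift $\delta\mathcal E$ of its world-sheet energy gives $\delta M^2=\delta\mathcal E/\alpha'$. On a static string, $z$ and $y$ have mass $1$ and the eight fermions have mass $\frac12$ [6,7]. Here these masses are multiplied by the conformal factor $\ell\sin\sigma$. The other fluctuations do not depend on $\ell$.

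The lowest Neumann mode of $z$ has squared frequency $\ell^2/2-\ell^4/32+\cdots$. It contributes
$$
\delta M^2=\Big(n+\frac12\Big)\Big[\sqrt{\frac{2N}{\alpha'}}-\frac{N^2}8\sqrt{\frac{2\alpha'}N}\,\Big],
$$
which reproduces the $N^2$ term in the bracket of (1.3). The modes $1\le l\le\Lambda$ of $z$ and $y$ shift the zero-point energy by $\frac{\ell^2}4(\ln\Lambda+\gamma)$, where $\gamma$ is Euler's constant.

To make the fermion kinetic terms constant, we rotate the two spinors by the angles $\tau\pm\sigma$. The relative rotation at $\sigma=\pi$ is $2\pi$, so the modes become half-integral. In the D9-brane picture the flux acts on the eight components as $\gamma^{3z}$, which pairs them into four complex fermions.

Each of these has the Hamiltonian $-i\sigma_3\partial_\sigma+\frac12\ell\sin\sigma\,\sigma_1$, where $\sigma_{1,3}$ are Pauli matrices. The unperturbed modes are $(e^{ik\sigma},e^{-ik\sigma})/\sqrt{2\pi}$ with $k\in\mathbb Z+\frac12$. The mass term connects $k$ and $k'$ only if $k+k'=2j$ with $j$ an integer, and the matrix element is then $v_j=\ell/[\pi(1-4j^2)]$. The second-order shift of the vacuum energy is
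$$
-4\sum_{k>0>k'}\frac{v_j^2}{k-k'}=-2\sum_{j\in\mathbb Z}v_j^2\Big[\ln\Lambda-\psi\big(|j|+\tfrac12\big)\Big]=-\frac{\ell^2}4(\ln\Lambda+\gamma+1).
$$
Here $\psi$ is the digamma function, and we have used
$$
\sum_{j\in\mathbb Z}\frac1{(4j^2-1)^2}=\frac{\pi^2}8,\qquad \sum_{j\in\mathbb Z}\frac{\psi(|j|+\frac12)}{(4j^2-1)^2}=-\frac{\pi^2}8(\gamma+1).
$$
The bosonic and fermionic shifts add up to $-\ell^2/4$. Thus $\delta M^2=-N$, in agreement with (1.3).

Finally, the states with $J=N$ contain either one quantum of the $l=1$ mode of $z$, or two fermions with $k=\frac12$. The frequency shifts of these modes are $\ell^2/8$ and $\sum_jv_j^2/(1-2j)=3\ell^2/32$. They give $\Gamma\simeq-N+N/2$ and $\Gamma\simeq-N+3N/4$, respectively. The first is the large-$N$ limit of the first row of the last table in Appendix A, and the second is the limit of the other three rows.
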